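# Admissible normal functions with prescribed cohomology classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take any subspace of the Hodge classes in the first local intersection cohomology of a nilpotent orbit of weight $-1$. We show that it is exactly the space of cohomology classes of admissible normal functions for some deformation of the orbit, provided that the Hodge numbers of the invariant part reach an explicit bound. For Picard–Lefschetz monodromies we find the optimal bound.

## Introduction

Set $S=\Delta^n$ and $S^*=(\Delta^*)^n$ with $n\ge2$, and let $j:S^*\to S$, $i_0:\{0\}\to S$ be the inclusions. By a *variation* we mean a polarized variation of Hodge structure $\mathbf H$ of weight $-1$ with unipotent monodromies. We write $\mathcal V$ for its filtered $\mathcal O$-module, $H$ for its limit mixed Hodge structure, and $N_i$ for the monodromy logarithms. The cohomology classes of admissible normal functions give a morphism
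$$\mathrm{NF}(S^*,\mathbf H_{\mathbf Q})^{\rm ad}_S\to \mathrm{Hom}_{\rm MHS}(\mathbf Q,H^1i_0^*j_{!*}\mathbf H_{\mathbf Q}),\tag{0.1}$$
which underlies the approach to the Hodge conjecture in [1], [6]. We work with germs at the origin, so $S$ is shrunk whenever necessary. The target of (0.1) depends only on the nilpotent orbit of $\mathbf H$, and we ask which of its subspaces can be the image.

M. Saito [11] proved that (0.1) is surjective if $\mathbf H$ is a nilpotent orbit or if $\mathrm{Gr}_F^1\mathcal V=0$. He also constructed variations for which (0.1) is zero while its target is not. They are pull-backs by $t_1\cdots t_n$ of deformations of a one-variable nilpotent orbit with $\dim\mathrm{Im}\,N=1$ and $\mathrm{Gr}_F^1\mathcal V\ne0$. Monodromies not coming from one variable were left open, see [11], Remark (2.5).

A *deformation* of $\mathbf H$ will mean a holomorphic family of variations $\mathbf H^{(\lambda)}$ ($|\lambda|\le1$) with $\mathbf H^{(0)}=\mathbf H$, whose local system, polarization and limit mixed Hodge structure do not depend on $\lambda$. Put
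$$H^{\rm inv}=\textstyle\bigcap_i\mathrm{Ker}\,N_i,\qquad h^p=\dim\mathrm{Gr}_F^p\mathrm{Gr}^W_{-1}H^{\rm inv}_{\mathbf C}.$$

**Theorem 1.** *Let $\mathbf H$ be a nilpotent orbit of weight $-1$ on $S^*$ with $F^{\ell+1}\mathcal V=0$, where $\ell\ge1$. Assume*
$$h^p\ge n\binom{n+\ell+1}{n}\quad\text{for }0\le p\le\ell.$$
*Then for every $\mathbf Q$-subspace $U$ of the target of* (0.1), *for instance $U=0$, there is a deformation of $\mathbf H$ such that the image of* (0.1) *is exactly $U$ for all $\lambda\ne0$.*

Any nilpotent orbit satisfies the hypothesis after adding a constant Hodge structure depending only on $n$ and $\ell$, and this does not change the target. A version for arbitrary variations is given in Theorem (2.2).

We say that $\mathbf H$ is of *Picard–Lefschetz type* if each $N_i$ has rank one, as for the independent smoothings of $n$ nodes. In this case we set $r=\dim\sum_i\mathrm{Im}\,N_i$. The target of (0.1) then has dimension $n-r$, and a much weaker hypothesis suffices.

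**Theorem 2.** *Let $\mathbf H$ be a nilpotent orbit of Picard–Lefschetz type, and $U$ a subspace of the target of* (0.1). *The conclusion of Theorem 1 holds for $U$ if*
$$h^1\ge1,\qquad h^0\ge r-1+\dim U.\tag{0.2}$$

In the other direction we have a new criterion for surjectivity. Classes in the target are represented by cocycles $\alpha=(\alpha_i)\in\bigoplus_i\mathrm{Im}\,N_i$, see (1.1). Let $\widetilde U$ be the space of all rational cocycles with class in $U$, and set
$$\phi_f(\alpha)=(\langle\alpha_i,f\rangle)_i\in\mathbf C^n .$$

**Theorem 3.** *Let $\mathbf H$ be any variation on $S^*$ such that $H=W_0H$ and $\mathrm{Gr}_0^WH$ has type $(0,0)$. Let $U$ be the image of* (0.1). *If* (0.1) *is not surjective, then $h^1\ge1$, and there is a nonzero $f\in\mathrm{Gr}_0^WH_{\mathbf C}$ with*
$$\dim\phi_f(\widetilde U_{\mathbf C})\le h^0+1.$$

Say that $U$ *occurs* for a nilpotent orbit if it is the image of (0.1) for some variation having this nilpotent orbit.

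**Corollary.** *For nilpotent orbits of Picard–Lefschetz type the following hold.*

(i) *If $r=1$, a proper subspace $U$ occurs if and only if* (0.2) *holds.*

(ii) *Assume that $n\ge2r-1$ and that any $r$ of the lines $\mathrm{Im}\,N_i$ are independent. If $h^1\ge1$ and $h^0\ge r-1$, then $0$ occurs. Otherwise only the whole target occurs.*

(iii) *For all $r\ge1$ and $u\ge0$ there are a configuration of lines $\mathrm{Im}\,N_i$ of rank $r$ and a subspace $U$ of dimension $u$ which occurs if and only if* (0.2) *holds.*

The test case proposed in [11], Remark (2.5) has $n=3$, $r=2$, with $N_i:\mathrm{Gr}_0^W\to\mathrm{Gr}_{-2}^W$ given by
$$\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&1\\1&1\end{pmatrix}.\tag{0.3}$$
By (ii), a deformation for which (0.1) vanishes exists there if and only if $h^1\ne0$ and $h^0\ne0$. So the condition $\mathrm{Gr}_F^1\mathcal V\neq0$ alone is not sufficient in several variables. In the setting of [11], Theorem 2, it is sufficient, with no hypothesis on $N$:

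**Theorem 4.** *Let $\mathbf H$ be a nilpotent orbit of weight $-1$ on $\Delta^*$ with $\mathrm{Gr}_F^1\mathcal V\ne0$. Let $K$ be the space of rational classes of type $(0,0)$ in $\mathrm{Ker}\,N\cap\mathrm{Im}\,N\subset H(-1)$. The target of* (0.1) *for the pull-back of $\mathbf H$ by $t_1\cdots t_n$ is $K^n/K$. For every subspace $K_1\subset K$, there is a deformation of $\mathbf H$ on $\Delta^*$ such that the image of* (0.1) *for its pull-back is $K_1^n/K_1$ for all $\lambda\ne0$.*

Section 1 contains a criterion for a class to lie in the image, and a method of producing deformations from torus actions. Theorems 1, 2 and 4 are proved in Section 2, and Theorem 3 and the Corollary in Section 3.

## 1. Cohomology classes and torus actions

**1.1. Notation.** We normalize $N_i=(2\pi\sqrt{-1})^{-1}\log T_i:H\to H(-1)$, where $T_i$ are the monodromies. The polarization $\langle\,,\rangle$ is skew-symmetric with values in $\mathbf Q(1)$. The adjoint of an endomorphism $s$ is denoted by $s^*$, so $N_i^*=-N_i$. A filtration $F$ is *self-dual* if $(F^p)^\perp=F^{-p}$ for all $p$.

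We trivialize the Deligne extension as $\widehat{\mathcal V}=\mathcal O_S\otimes H_{\mathbf C}$, so that $t_i\partial/\partial t_i$ acts through the connection by
$$\nabla_i=\xi_i-N_i,$$
where $\xi_i$ is $t_i\partial/\partial t_i$ acting on the coefficients. By [12], $F$ extends to a self-dual filtration of $\widehat{\mathcal V}$ by subbundles, whose fiber at $0$ is the Hodge filtration of $H$. It is constant exactly when $\mathbf H$ is a nilpotent orbit.

Let $H_{\mathbf C}=\bigoplus I^{p,q}$ be the Deligne splitting (see [4]), and put $J^p=\bigoplus_qI^{p,q}$. Then $N_iJ^p\subset J^{p-1}$, and $I^{p,q}$ pairs nontrivially only with $I^{-1-p,-1-q}$.

We have $H^1i_0^*j_{!*}\mathbf H_{\mathbf Q}=Z/B$ as mixed Hodge structures (see [5] and [11], (1.1)), where
$$Z=\{\alpha\in\textstyle\bigoplus_i\mathrm{Im}\,N_i\subset H_{\mathbf Q}(-1)^n\mid N_i\alpha_k=N_k\alpha_i\ \text{for all }i,k\},\qquad B=\{(N_ih)_i\mid h\in H_{\mathbf Q}\}.$$
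Thus $B\subset\widetilde U\subset Z$.

The next criterion is implicit in the proofs of [11], (1.5) and (2.3).

**1.2. Proposition.** *The class of $\alpha\in Z$ is in the image of* (0.1) *if and only if there is a holomorphic section $y$ of $\widehat{\mathcal V}$ near $0$ with*
$$\nabla_iy-\alpha_i\in F^{-1}\widehat{\mathcal V}\quad\text{for all }i.\tag{1.2.1}$$

*Proof.* Let $\mathbf H'$ be an extension of $\mathbf Q$ by $\mathbf H_{\mathbf Q}$ as a variation of mixed Hodge structure, and $e$ a rational lift of $1$. By [8], $\mathbf H'$ is admissible if and only if

(a) its Hodge filtration extends to the Deligne extension $\widehat{\mathcal V}'$ by subbundles inducing the given filtrations on $\widehat{\mathcal V}$ and $\mathcal O_S$, and

(b) the relative monodromy filtration exists for each $N_i'$.

Condition (b) means that $N_i'e\in\mathrm{Im}\,N_i$, and the cohomology class is then represented by $(N'_ie)_i$, see [10] and [11], (1.1–4). Changing $e$ gives every representative of this class. Conversely, each $\alpha\in Z$ defines an extension of local systems with $N'_ie=\alpha_i$.

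The filtrations as in (a) are obtained by adding $\mathcal O_S(e+y)$ to $F^p\widehat{\mathcal V}$ for $p\le0$, where $y$ is any section of $\widehat{\mathcal V}$. Since $\nabla_i(e+y)=\nabla_iy-\alpha_i$, Griffiths transversality is equivalent to (1.2.1). ∎

The following is a form of [3], Th. 2.8 which is uniform in a parameter. It also holds for $n=1$.

**1.3. Lemma.** *Let $g:\mathbf C\times S\to GL(H_{\mathbf C})$ be holomorphic, with $g-1$ divisible by $\lambda t_1\cdots t_n$. If $g(\lambda,\cdot)F$ is self-dual and satisfies Griffiths transversality for each $\lambda$, then these filtrations define a deformation of $\mathbf H$.*

*Proof.* The period domain is open in the variety of self-dual filtrations, and the real symplectic group acts on it transitively, respecting the Hodge norms. So there is $\varepsilon>0$ with the following property: if $F$ is in the period domain, $\|g-1\|<\varepsilon$ for the Hodge norm of $F$, and $gF$ is self-dual, then $gF$ is in the period domain.

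By the norm estimates of [4], the Hodge norm of a constant section of $\widehat{\mathcal V}$ is bounded near $0$ by a power of $\prod_i\bigl|\log|t_i|\bigr|$. The same holds for a constant endomorphism, since it is a sum of operators $\langle\cdot,u\rangle v$. Hence $\|g-1\|\to0$ as $t\to0$, uniformly for $|\lambda|\le1$. The limit mixed Hodge structure is unchanged because $g(\lambda,0)=1$. ∎

**1.4. Torus actions.** For $a,b\in\mathbf Z^n$ write $a\prec b$ if $a_i<b_i$ for all $i$. Suppose we have a decomposition $H_{\mathbf C}=\bigoplus_aH_a$, indexed by a finite subset of $\mathbf Z^n$ which contains $0$ and is totally ordered by $\prec$. We call $a$ the *exponent* of $H_a$. Assume that

- $\langle H_a,H_b\rangle=0$ for $a+b\ne0$;
- $N_iH_a=0$ for $a\ne0$, so that $\mathrm{Im}\,N_i\subset H_0$;
- each $F^p\widehat{\mathcal V}$ is the sum of its intersections with the $\mathcal O_S\otimes H_a$.

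Let $D_i$ and $t^D$ act on $H_a$ by $a_i$ and $t^a$. The operators $M_i=D_i-N_i$ commute, and
$$M_i^*=-M_i,\qquad\nabla_i\,t^D=t^D(\xi_i+M_i).$$

Call $\gamma\in GL(H_{\mathbf C})$ *triangular* if $(\gamma-1)H_a\subset\bigoplus_{b\succ a}H_b$ for all $a$. Suppose that $\gamma$ is triangular, that $F'=\gamma F$ is self-dual, and that
$$(\xi_i+M_i)F'^p\subset F'^{p-1}\quad\text{for all }i,p.\tag{1.4.1}$$
Then $g=\lambda^{D_1}t^D\,\gamma\,t^{-D}\lambda^{-D_1}$ is polynomial in $(\lambda,t)$, and $g-1$ is divisible by $\lambda t_1\cdots t_n$. For $\lambda\neq0$ we have $gF=\lambda^{D_1}t^DF'$ on $S^*$. So Lemma (1.3) gives a deformation of $\mathbf H$.

The automorphism $\lambda^{D_1}$ is horizontal and fixes the $\alpha_i$. By Proposition (1.2), the class of $\alpha$ is therefore in the image of (0.1) for $\lambda\ne0$ if and only if there is $y$, holomorphic at $0$, with
$$t^{-D}(\nabla_iy-\alpha_i)\in F'^{-1}\ \text{ on }S^*\quad\text{for all }i.\tag{1.4.2}$$

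For a subspace $P\subset H_{\mathbf C}$, let $\mathrm{in}(P)$ be the span of the components of lowest exponent of its nonzero elements. It has the same dimension as $P$. If two vectors are orthogonal, so are their lowest components, and hence $\mathrm{in}(P^\perp)=\mathrm{in}(P)^\perp$. For any filtration $G$ of $H_{\mathbf C}$ we have
$$G=\gamma\,\mathrm{in}(G)\quad\text{with }\gamma\text{ triangular},\tag{1.4.3}$$
as one sees by lifting a homogeneous basis adapted to $\mathrm{in}(G)$.

**1.5. Constant summands.** A *constant summand* of $\mathbf H$ is a graded subspace $C=\bigoplus_pC^p\subset H^{\rm inv}_{\mathbf C}$ on which the pairing is nondegenerate, such that $\langle C^p,C^q\rangle=0$ for $p+q\ne-1$ and
$$F^p\widehat{\mathcal V}=\bigl(F^p\widehat{\mathcal V}\cap(\mathcal O_S\otimes C^\perp)\bigr)\oplus\bigl(\mathcal O_S\otimes\textstyle\bigoplus_{q\ge p}C^q\bigr).$$
It need not be defined over $\mathbf R$. We have $\mathrm{Im}\,N_i\subset C^\perp$. A nondegenerate graded subspace of $C$ is again a constant summand, so the numbers $\dim C^p$ ($p\ge0$) can be decreased at will.

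A nilpotent orbit has a constant summand with $\dim C^p=h^p$, namely $C^p=I^{p,-1-p}\cap H^{\rm inv}_{\mathbf C}$. Indeed, $\mathrm{Gr}^W_{-1}H^{\rm inv}$ is a Hodge substructure of the primitive part of $\mathrm{Gr}^W_{-1}H$. It is therefore polarized by the pairing, which gives the nondegeneracy. Both $C$ and $C^\perp$ are compatible with the Deligne splitting, which gives the decomposition of $F$.

## 2. Construction of deformations

Let $R=\mathbf C[X_1,\dots,X_n]$, and consider the graded module
$$L=\bigl(\textstyle\bigoplus_{i=1}^nRe_i\bigr)\big/R\sum_iX_ie_i,\qquad\deg e_i=0.$$
Its single relation will produce a single linear condition on the cohomology classes. We first replace $L$ by a finite-dimensional semisimple module.

**2.1. Lemma.** *Let $b=\dim L_{\le\ell+1}$. There are $a_1\prec\dots\prec a_b\prec0$ in $\mathbf Z^n$ and an $R$-linear map*
$$L\to E:=\textstyle\bigoplus_{k=1}^bR/\mathfrak m_{a_k}$$
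*whose restriction to $L_{\le\ell+1}$ is bijective. Here $\mathfrak m_a$ is the maximal ideal of $a$.*

*Proof.* Let $l=\sum P_ie_i$ be nonzero in $L$. Then some $X_iP_k-X_kP_i$ is nonzero, since otherwise $P_i=QX_i$ for a polynomial $Q$ (recall $n\ge2$). For any $a'\in\mathbf Z^n$ the set $\{a\in\mathbf Z^n\mid a\prec a'\}$ is Zariski-dense. So it contains a point $a$ such that $l$ has nonzero image in $L/\mathfrak m_aL=\mathbf C^n/\mathbf Ca$. Thus some $R$-linear map $L\to R/\mathfrak m_a$ does not annihilate $l$.

Choose $a_b,a_{b-1},\dots$ in this way, taking each time for $l$ a nonzero element of $L_{\le\ell+1}$ annihilated by the previous maps. The dimension of the common kernel drops by one at each step. ∎

Since (0.1) is surjective for nilpotent orbits ([11], Prop. (1.4)), Theorem 1 follows from (1.5) and the next result.

**2.2. Theorem.** *Let $\mathbf H$ be any variation on $S^*$ with $F^{\ell+1}\mathcal V=0$, $\ell\ge1$. Assume that it has a constant summand with $\dim C^p\ge n\binom{n+\ell+1}n$ for $0\le p\le\ell$. Then for every subspace $U$ of the image of* (0.1) *there is a deformation of $\mathbf H$ such that the image of* (0.1) *is $U$ for all $\lambda\ne0$.*

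*Proof. Step 1: the torus action.* Take $E$ as in Lemma (2.1), and identify it with $L_{\le\ell+1}$ as a vector space. Give $R/\mathfrak m_{a_k}$ the exponent $a_k$, and give the dual space $E^\vee$ the opposite exponents. Endow $E\oplus E^\vee$ with the standard symplectic form and the self-dual filtration
$$G^pE=L_{\le1-p}\ \ (p\ge-\ell),\qquad G^pE=E\ \ (p\le-\ell),\qquad G^pE^\vee=E^\vee\cap(G^{-p}E)^\perp.$$
We have
$$\dim\mathrm{Gr}^p_G(E\oplus E^\vee)=\dim\mathrm{Gr}_G^pE+\dim\mathrm{Gr}_G^{-1-p}E\le\dim E\le n\tbinom{n+\ell+1}n,$$
and this dimension is $0$ for $p>\ell$. The filtration $\mathrm{in}(G)$ is self-dual and is split by the lines of the various exponents. After decreasing $C$, we may therefore identify $(C,F)$ with $(E\oplus E^\vee,\mathrm{in}(G))$, compatibly with the pairings.

With $H_0=C^\perp$ we are in the situation of (1.4), and
$$H_{\mathbf C}=E\oplus H_0\oplus E^\vee,\qquad M_i|_E=X_i,\qquad M_i|_{H_0}=-N_i.$$
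Extend $G$ to $\widehat{\mathcal V}$ by taking $G=F$ on $\mathcal O_S\otimes H_0$. Then $G$ is self-dual, and $G=\gamma_0F$ with $\gamma_0$ triangular by (1.4.3). Moreover,
$$(\xi_i+M_i)G^p\subset G^{p-1}.\tag{2.2.1}$$
This holds on $E$ by definition, on $E^\vee$ by duality, and on $H_0$ by Griffiths transversality.

*Step 2: the new filtration.* Since $\mathbf C$ has infinite dimension over $\mathbf Q$, there is a $\mathbf Q$-linear map $\beta:Z\to\mathbf C$ with kernel $\widetilde U$. Extend it $\mathbf C$-linearly to $Z_{\mathbf C}$ and then to $H_0^n$, and write
$$\beta(\alpha)=\textstyle\sum_i\langle\alpha_i,\beta_i\rangle\quad\text{with }\beta_i\in H_0.$$
As $\beta(B)=0$, we have $\sum_iN_i\beta_i=0$. So $e_i\mapsto\beta_i$ defines an $R$-linear map $L\to H_0$, where $X_i$ acts on $H_0$ by $M_i$.

Let $s:E\to H_0$ be its restriction to $L_{\le\ell+1}$, extended by zero on $H_0\oplus E^\vee$. Then $s^*$ maps $H_0$ to $E^\vee$ and annihilates $E\oplus E^\vee$. Put
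$$\sigma=s-s^*,\qquad F'=\exp(\sigma)G.$$
Since $\exp(\sigma)$ is symplectic and triangular, $F'$ is self-dual and equals $\gamma F$ with $\gamma$ triangular.

*Step 3: transversality.* Put $\epsilon_i=[M_i,s]$. It maps $E$ to $H_0$, and annihilates $H_0$, $E^\vee$ and $L_{\le\ell}$. In particular
$$\epsilon_iG^{1-\ell}=0.\tag{2.2.2}$$
We have $[M_i,s^*]=\epsilon_i^*$, and hence
$$\exp(-\sigma)M_i\exp(\sigma)=M_i+\epsilon_i-\epsilon_i^*+\tfrac12(s^*\epsilon_i-\epsilon_i^*s).\tag{2.2.3}$$

An endomorphism $\Theta$ maps $G^p$ to $G^{p-1}$ for all $p$ if and only if $\langle\Theta G^p,G^{1-p}\rangle=0$ for all $p$. This property passes to adjoints. By (2.2.1) and (2.2.3), condition (1.4.1) follows once we check the property for $\epsilon_i$ and $s^*\epsilon_i$.

For $\epsilon_i$ it follows from (2.2.2) if $p\ge1-\ell$, and from $\mathcal O_S\otimes H_0\subset G^{-\ell-1}$ if $p\le-\ell$. For $s^*\epsilon_i$ we need $\langle\epsilon_iG^p,sG^{1-p}\rangle=0$. If $p\ge0$, then $\epsilon_iG^p=0$ because $\ell\ge1$. If $p<0$, then $sG^{1-p}=0$ because $G^2E=0$. So (1.4) gives a deformation.

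*Step 4: the image is contained in $U$.* Put $u_i=\exp(\sigma)e_i\in F'^1$. Then $u_i\in e_i+\beta_i+E^\vee$, so that
$$\textstyle\sum_iM_iu_i\in E^\vee.$$
Assume that $\alpha\in Z$ and $y$ satisfy (1.4.2). Since $\langle F'^{-1},F'^1\rangle=0$, we get
$$0=\textstyle\sum_i\langle\nabla_iy-\alpha_i,t^Du_i\rangle=\sum_i\xi_i\langle y,t^Du_i\rangle-\langle y,t^D\sum_iM_iu_i\rangle-\beta(\alpha).$$
This is an identity of Laurent series. The first term on the right has no constant term. Neither has the second, because $y$ is holomorphic and the exponents of $E^\vee$ are positive. Thus $\beta(\alpha)=0$, that is, $\alpha\in\widetilde U$.

*Step 5: the image contains $U$.* Let $\alpha\in\widetilde U$. By hypothesis, (1.2.1) has a solution $y_0$ for the original filtration. After projecting, we may assume that $y_0$ has values in $H_0$.

The only linear relation among the $X_ie_k\in E$ is $\sum_iX_ie_i=0$. Since $\beta(\alpha)=0$, there is $z\in E^\vee$ with
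$$\langle X_ie_k,z\rangle=\langle\alpha_i,\beta_k\rangle\quad\text{for all }i,k.$$
The section $y=t^D\exp(\sigma)(y_0+z)=y_0+t^D(z-s^*y_0)$ is holomorphic, and (2.2.3) gives
$$\exp(-\sigma)t^{-D}(\nabla_iy-\alpha_i)=(\nabla_iy_0-\alpha_i)+(M_iz-s^*\alpha_i-\epsilon_i^*y_0).$$
The first bracket lies in $G^{-1}$. The second has values in $E^\vee$, and
$$\langle e_k,M_iz-s^*\alpha_i-\epsilon_i^*y_0\rangle=-\langle X_ie_k,z\rangle-\langle\beta_k,\alpha_i\rangle-\langle\epsilon_ie_k,y_0\rangle=0.$$
As the $e_k$ span $G^1E$, the second bracket also lies in $G^{-1}$. So (1.4.2) holds. ∎

**2.3. Picard–Lefschetz monodromies.** Assume that each $N_i$ has rank one. Then $N_i$ is a nonzero multiple of $\langle\cdot,\delta_i\rangle\delta_i$, where $\delta_i$ spans its image. Commutativity forces $\langle\delta_i,\delta_k\rangle=0$, so $N_iN_k=0$. It follows that
$$W_0=H,\qquad W_{-1}=H^{\rm inv},\qquad W_{-2}=\textstyle\sum_i\mathrm{Im}\,N_i,\qquad W_{-3}=0.$$
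Being a sum of Hodge structures of rank one, $W_{-2}$ has type $(-1,-1)$. Its dual $\mathrm{Gr}_0^W$ has type $(0,0)$. Thus $Z=\bigoplus_i\mathrm{Im}\,N_i\cong\mathbf Q^n$, $\dim B=r$, and the target of (0.1) is all of $Z/B$.

**2.4. Proof of Theorem 2.** Choose $f\in I^{0,0}$ with rational image in $\mathrm{Gr}_0^W$ such that $N_if\ne0$ for all $i$. Then $\phi_f:Z\to\mathbf Q^n$ is an isomorphism. Put
$$A=\phi_f(\widetilde U),\qquad q=\dim A-1=r-1+\dim U.$$
The vector $(\langle N_if,f\rangle)_i$ belongs to $\phi_f(B)\subset A$. Its entries are nonzero. They have the same sign, because $\sum c_iN_i$ polarizes $\mathrm{Gr}_0^W$ for all $c_i>0$. So $A$ has a basis in the open negative orthant. After rescaling we get an integral basis $a_0\prec\dots\prec a_q\prec0$.

By (0.2) there is a constant summand $E\oplus E^\vee$, where $E$ has a basis $e_0,\dots,e_q$ with $e_0\in I^{1,-2}$ and $e_k\in I^{0,-1}$ for $k>0$. Let $e_k^\vee$ be the basis of $E^\vee$ with $\langle e_k,e_l^\vee\rangle$ equal to $1$ for $k=l$ and $0$ otherwise. Give $e_k$ the exponent $a_k$ and $e_k^\vee$ the exponent $-a_k$.

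The orthogonal complement of $E\oplus E^\vee$ in $\bigoplus_pI^{p,-1-p}$ is another constant summand. We keep its filtration, so it affects neither (1.4.1) nor (1.4.2), and we omit it from the notation. Then
$$H_0=I^{0,0}\oplus I^{-1,-1},\qquad F^2=0,\qquad F^1=\mathbf Ce_0,\qquad F^0=E\oplus I^{0,0}.$$

For $v\in\mathbf C^n$ write $N(v)=\sum v_iN_i$ and $M(v)=\sum v_iM_i$. Choose $v^0\in\mathbf Q^n$ and $c_k\in\mathbf Q$ such that
$$a_k\cdot v^0=1\ \ (0\le k\le q),\qquad 2\textstyle\sum_kc_ka_k=(\langle N_if,f\rangle)_i,$$
and put
$$z=\textstyle\sum_kc_ke_k^\vee,\qquad\omega=\sum_ke_k+f-N(v^0)f+z.$$
Then
$$M(v)\omega=\textstyle\sum_k(a_k\cdot v)(e_k-c_ke_k^\vee)-N(v)f.$$
If $v\cdot A=0$, then $N(v)f=0$ because $\phi_f(B)\subset A$. Hence
$$M(v)\omega=0\quad\text{if }v\cdot A=0.\tag{2.4.1}$$

Consequently $P=\{M(v)\omega\mid v\in\mathbf C^n\}$ projects isomorphically onto $E$. It is isotropic, since $\langle M_i\omega,M_k\omega\rangle=-\langle\omega,M_iM_k\omega\rangle$ is both symmetric and skew-symmetric in $i,k$. As $P$ pairs perfectly with $E^\vee$, the isotropic space
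$$P'=P^\perp\cap(I^{0,0}\oplus E^\vee)$$
projects isomorphically onto $I^{0,0}$. So $P\oplus P'$ is Lagrangian. It contains $\omega$, because
$$\omega-M(v^0)\omega=f+2z,\qquad\langle M(v)\omega,f+2z\rangle=2\textstyle\sum_kc_k(a_k\cdot v)-\langle N(v)f,f\rangle=0.$$

Define a self-dual filtration by
$$F'^2=0,\qquad F'^1=\mathbf C\omega,\qquad F'^0=P\oplus P',\qquad F'^{-1}=\omega^\perp,\qquad F'^{-2}=H_{\mathbf C}.$$
We have $M_iF'^1\subset F'^0$, and by duality $M_iF'^0\subset F'^{-1}$. This is (1.4.1). Moreover $\mathrm{in}(F'^p)=F^p$ for $p\ge0$, and hence for all $p$. By (1.4.3) we obtain a deformation.

Condition (1.4.2) now reads
$$\langle\nabla_iy,t^D\omega\rangle=\langle\alpha_i,f\rangle\quad\text{for all }i.\tag{2.4.2}$$
Suppose it holds, and let $v\cdot A=0$. By (2.4.1) we get $\sum_iv_i\xi_i\langle y,t^D\omega\rangle=v\cdot\phi_f(\alpha)$. The left side has no constant term, so $v\cdot\phi_f(\alpha)=0$. Thus $\phi_f(\alpha)\in A$, that is, $\alpha\in\widetilde U$.

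Conversely, if $\phi_f(\alpha)=\sum_kb_ka_k$, then the holomorphic section $y=\sum_kb_kt^{-a_k}e_k^\vee$ satisfies (2.4.2). ∎

**2.5. Proof of Theorem 4.** For the pull-back all $N_i$ equal $N$. The differences $\alpha_i-\alpha_n$ identify $Z/B$ with $(\mathrm{Ker}\,N\cap\mathrm{Im}\,N)^{n-1}$ as mixed Hodge structures. So the target is $K^n/K$, with $K$ embedded diagonally.

We have $K\subset I^{-1,-1}\subset J^{-1}$, and $J^{-2}\ne0$ since it is dual to $J^1$. As in Step 2 of (2.2), there is a $\mathbf C$-linear map $Y_0:J^{-1}\to J^{-2}$ with $K\cap\mathrm{Ker}\,Y_0=K_1$. Extend it by zero on the other $J^p$, and put $Y=Y_0-Y_0^*$. Since $Y_0^*$ maps $J^1$ to $J^0$ and vanishes on the other $J^p$, the map $Y$ has degree $-1$ and agrees with $Y_0$ on $J^{-1}$.

We now apply the one-variable case of the construction in [2], Th. 2.7. (Its relevance to such examples was pointed out by Pearlstein, see [11], Remark (2.4)(i).) Define
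$$g=\textstyle\sum_{k\ge0}g_k(\lambda t)^k,\qquad g_0=1,\qquad(k-\mathrm{ad}\,N)g_k=g_{k-1}Y.$$
The series is entire, as $\|(k-\mathrm{ad}\,N)^{-1}\|=O(1/k)$. With $\xi=t\,d/dt$ it satisfies $\xi(g)=[N,g]+\lambda t\,gY$, that is,
$$g^{-1}(\xi-N)g=\xi-N+\lambda tY.$$
So $gF$ satisfies Griffiths transversality. Since $Y^*=-Y$, we get $\xi(gg^*)=[N,gg^*]$, and hence $gg^*=1$. Lemma (1.3) gives a deformation.

Let $\delta\in K$ and $\lambda\neq0$. If $\delta\in K_1$, then $(k-N)g_k\delta=0$ for $k\ge1$, so $\delta=g\delta\in gF^{-1}$. If $\delta\notin K_1$, the coefficient of $t$ in $g^{-1}\delta$ has $J^{-2}$-component $-\lambda Y\delta\ne0$, so $\delta\notin gF^{-1}$.

Now put $t=t_1\cdots t_n$, and let $\alpha\in K^n$. If $\alpha\in K_1^n$, then $y=0$ solves (1.2.1). Conversely, (1.2.1) implies
$$(\xi_i-\xi_n)y-(\alpha_i-\alpha_n)\in gF^{-1}.$$
Keep only those monomials which are powers of $t$. This operation commutes with $g$ and annihilates $(\xi_i-\xi_n)y$. So $\alpha_i-\alpha_n\in gF^{-1}$, and hence $\alpha_i-\alpha_n\in K_1$. ∎

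## 3. Restrictions on the image

**3.1. Formal coordinate changes.** Fix an injective $\mathbf Q$-linear map $w:\mathbf Q^n\to\mathbf R$ which is positive on the standard basis. Let $\Lambda$ be the ring of formal sums $\sum_{a\in\mathbf Q^n}c_at^a$ having only finitely many terms with $w(a)$ below any given bound. It contains $\mathbf C[[t_1,\dots,t_n]]$, and the $\xi_i$ act on it. The *leading term* of a series is the term with least $w(a)$, and this value is its *order*.

Let $\Lambda_+$ consist of the series of positive order. For a subspace $A\subset\mathbf Q^n$, let $\Lambda_A$ consist of the series with exponents in $A$.

For $\epsilon\in\Lambda_+^n$, the substitution $\Phi(t^a)=t^a\exp(a\cdot\epsilon)$ defines a continuous ring endomorphism of $\Lambda$. The map $\Phi-1$ raises the order by at least a fixed positive amount. So $\Phi$ is bijective and preserves leading terms. We call it a *coordinate change*. A composition of coordinate changes is a coordinate change.

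The next lemma is in the spirit of Ziglin's lemma on the leading terms of first integrals [13].

**3.2. Lemma.** *For any $x_1,\dots,x_q\in\Lambda$, there are a coordinate change $\Phi$ and a subspace $A\subset\mathbf Q^n$ with $\dim A\le q$ such that $x_1,\dots,x_q\in\Phi(\Lambda_A)$.*

*Proof.* The case $q=0$ is trivial. Suppose that $\Phi$ and $A$ work for $x_1,\dots,x_{q-1}$. Write $\Phi^{-1}x_q=x'+x''$, where $x'\in\Lambda_A$ and no exponent of $x''$ is in $A$. If $x''=0$ we are done.

Otherwise $x''=ct^b\exp(\eta)$ with $c\ne0$, $b\notin A$ and $\eta\in\Lambda_+$. Choose $v\in\mathbf Q^n$ with $v\cdot A=0$ and $v\cdot b=1$. The coordinate change $\Psi$ given by $\epsilon=\eta v$ is the identity on $\Lambda_A$, and sends $ct^b$ to $x''$. So $\Phi\Psi$ and $A+\mathbf Qb$ work for $x_1,\dots,x_q$. ∎

**3.3. Proof of Theorem 3.** By the hypothesis and duality,
$$W_{-2}H_{\mathbf C}=I^{-1,-1},\qquad J^{-1}=I^{-1,-1}\oplus I^{-1,0},\qquad H^{\rm inv}=W_{-1}.$$
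In particular $N_iJ^{-1}=0$, $\mathrm{Im}\,N_i\subset I^{-1,-1}$, $\dim I^{-1,0}=h^0$ and $\dim J^{-2}=h^1$.

Let $F_0$ be the constant filtration defined by the $J^p$. Near the origin we can write $F=gF_0$, where $g$ is holomorphic, $g(0)=1$, and $g-1$ has only components of negative degree for the grading $J$. Let $\Gamma$ be its component of degree $-1$, so that $\Gamma(0)=0$.

Write $g^{-1}\nabla g=d+\theta$. All components of $\theta$ have negative degree, and by Griffiths transversality none has degree less than $-1$. Hence
$$\theta=d\Gamma-\textstyle\sum_iN_i\,dt_i/t_i.$$

Suppose first that $\Gamma$ vanishes identically on $I^{-1,-1}$, and let $\delta\in I^{-1,-1}$. Then $\theta\delta=0$, so $g\delta-\delta$ is a horizontal holomorphic section vanishing at $0$. It is zero, because $m_i-N_i$ is invertible for $m_i>0$. Thus $I^{-1,-1}\subset F^{-1}\widehat{\mathcal V}$, and $y=0$ solves (1.2.1) for every $\alpha\in Z$. So (0.1) is surjective in this case.

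We may therefore assume that there is a linear form $\mu$ on $J^{-2}$ such that $\mu\Gamma$ does not vanish identically on $I^{-1,-1}$. In particular $h^1\ge1$. Choose bases of $I^{-1,-1}$ and $I^{-1,0}$. Let $\psi_k$ and $x_l$ ($1\le l\le h^0$) be the values of $\mu\Gamma$ on these two bases respectively.

The restriction of $\mu\Gamma$ to $I^{-1,-1}$ is a nonzero power series with coefficients in the dual space $\mathrm{Gr}_0^WH_{\mathbf C}$. Write its leading term as $t^m\langle\cdot,f\rangle$. Then $f\ne0$ and $m\neq0$. Take $\Phi$ and $A$ for the $x_l$ as in Lemma (3.2). Since $\dim A\le h^0$, it suffices to prove
$$\phi_f(\alpha)\in A_{\mathbf C}+\mathbf Cm\quad\text{for all }\alpha\in\widetilde U.\tag{3.3.1}$$

Identify $\alpha$ with the form $\sum_i\alpha_i\,dt_i/t_i$, which is $\nabla$-closed. Let $y=gy'$ solve (1.2.1). We may change $y$ by a section of $F^0\widehat{\mathcal V}$, so we may assume that $y'$ has values in $\bigoplus_{p<0}J^p$. The form
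$$\eta=g^{-1}(\nabla y-\alpha)=dy'+\theta y'-g^{-1}\alpha$$
has only components of negative degree, and it has values in $F_0^{-1}$. So it equals its component of degree $-1$, which is $dy'_{-1}-\alpha$. Thus $d\eta=0$. Since also $d\eta+\theta\wedge\eta=0$, we obtain
$$d\Gamma\wedge(dy'_{-1}-\alpha)=0.\tag{3.3.2}$$
Let $y_k$ and $z_l$ be the coordinates of $y'_{-1}$ in the two bases. Applying $\mu$ gives
$$\textstyle\sum_id(\mu\Gamma\alpha_i)\wedge dt_i/t_i=\sum_kd\psi_k\wedge dy_k+\sum_ldx_l\wedge dz_l.\tag{3.3.3}$$

Put $\tau^a=\Phi(t^a)=t^a\exp(a\cdot\epsilon)$ and $\vartheta_i=dt_i/t_i+d\epsilon_i$. The $\vartheta_i$ form a basis of the logarithmic 1-forms over $\Lambda$, and $d\tau^a=\tau^a\sum_ia_i\vartheta_i$. Expand (3.3.3) in the $\tau^a$ and the $\vartheta_i$, and take the coefficient of $\tau^m$, which is an element of $\bigwedge^2\mathbf C^n$.

On the left the coefficient is $m\wedge\phi_f(\alpha)$, because $\mu\Gamma\alpha_i$ has order at least $w(m)$ and $d\epsilon_i$ has positive order. The terms $d\psi_k\wedge dy_k$ contribute nothing, because $\psi_k$ has order at least $w(m)$ and $dy_k$ has positive order. The terms $dx_l\wedge dz_l$ contribute a linear combination of the elements $a\wedge(m-a)=a\wedge m$ with $a\in A$. Hence
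$$m\wedge\phi_f(\alpha)\in m\wedge A_{\mathbf C}.$$
This implies (3.3.1), since $m\ne0$. ∎

**3.4. Proof of the Corollary.** The existence statements follow from Theorem 2. For the converse statements we use Theorem 3, which applies by (2.3). Let $f\in\mathrm{Gr}_0^WH_{\mathbf C}$ be nonzero.

(i) If $r=1$, then $\phi_f$ is injective on $Z_{\mathbf C}$. So $\dim\phi_f(\widetilde U_{\mathbf C})=1+\dim U$.

(ii) At most $r-1$ of the $\delta_i$ are orthogonal to $f$. So at least $r$ of the $N_if$ are nonzero, and they span a space of dimension $r$. This is also the dimension of $\phi_f(B_{\mathbf C})$, which is contained in $\phi_f(\widetilde U_{\mathbf C})$.

(iii) Let $n=2r+u$, and let $\delta_i$ be the column vector with entries $1,i,\dots,i^{r-1}$. The matrices $\delta_i\,{}^t\delta_i$ are positive semidefinite with positive definite sum. So they define a nilpotent orbit on $\mathbf Q^r\oplus\mathbf Q(1)^r$, to which we add an arbitrary constant polarized Hodge structure of weight $-1$.

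Identify $Z$ with the space of functions $\{1,\dots,n\}\to\mathbf Q$ by means of the $\delta_i$. Then $B$ consists of the polynomials of degree $<r$. Let $\widetilde U$ consist of those of degree $<r+u$, so that $U$ is a proper subspace of dimension $u$. The map $\phi_f$ is multiplication by a nonzero polynomial of degree $<r$. It is injective on $\widetilde U_{\mathbf C}$, since the products have degree $<n$. So $\dim\phi_f(\widetilde U_{\mathbf C})=r+u$. ∎

**3.5. Remarks.** (i) Equation (3.3.2) is the integrability condition of [2], [9] for the mixed variation, or equivalently the cocycle condition for the infinitesimal invariant. The relation between this invariant and the cohomology class of a given normal function is discussed in [7].

(ii) In (2.1) and (2.4) the gaps between consecutive exponents can be made as large as we like. So for any $k$, the deformations in Theorems 1 and 2 can be chosen to agree with $\mathbf H$ modulo $(t_1\cdots t_n)^k$.

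(iii) In Theorem 1 the $h^p$ cannot be replaced by the Hodge numbers of $\mathbf H$. Take the direct sum of $k$ copies of the orbit (0.3) with $h^1=1$ and $h^p=0$ for all other $p\geq 0$. Here $n=3$, $\ell=1$, and the four Hodge numbers are at least $k$. For nonzero $f\in\mathrm{Gr}_0^WH_{\mathbf C}$, the $N_if$ span a space of dimension at least $2$. By Theorem 3, (0.1) is surjective for every variation with this nilpotent orbit.

(iv) Any bound in Theorem 1 must depend on $n$: by part (i) of the Corollary, a hyperplane of the target occurs for $r=1$ only if $h^0\ge n-2$. We do not claim that the bound in Theorem 1 is optimal. The bound (0.2) is optimal as a function of $r$ and $\dim U$, but smaller values of $h^0$ may suffice for special configurations of vanishing cycles.

(v) The variations constructed here are local, and we do not claim that they are of geometric origin. In particular they give no obstruction to the approach to the Hodge conjecture in [1], [6].
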